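\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newenvironment{subproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ld}{\overleftarrow{d}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\ex}{ex}

\title{A short proof of the dichotomy for convex objectives\\ over acyclic orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We consider the minimization of a fixed discrete convex function of the indegrees, summed over the vertices, among the acyclic orientations of a graph.
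  Borsik and Madarasi proved that this takes linear time when the function is linear on the positive integers, that it is NP-hard for every other function, and that it is APX-hard if such a function is also non-negative.
  Their hardness results hold on connected simple graphs whose average indegree, rounded up, is any prescribed breakpoint $k\geq2$ of the function.
  We give a short proof of the whole theorem.
  One inequality removes the function from the problem, and one reduction from vertex cover then handles all breakpoints directly.
\end{abstract}

\section{Introduction}\label{sec:introduction}
This note concerns the complexity of making the indegrees of an acyclic orientation as even as possible, where evenness is measured by a convex function.

\begin{problem}[minimum $\varphi$-sum acyclic orientation]\label{prob:main}
  Fix a discrete convex function $\varphi:\Z_+\to\R$.
  The input is a loop-free multigraph $G=(V,E)$, and the task is to orient it acyclically so that $\sum_{v\in V}\varphi(\varrho(v))$ is smallest possible, where $\varrho(v)$ is the indegree of $v$.
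\end{problem}

Acyclic orientations are exactly those obtained by ordering the vertices and directing all edges forward.
The indegree of a vertex then becomes its \emph{left-degree}, the number of edges joining it to earlier vertices.
We work with vertex orders throughout.

Borsik and Madarasi~\cite[Theorem~3.2]{BM} determined the complexity of Problem~\ref{prob:main} for every $\varphi$.
Their result is restated as Theorem~\ref{thm:dichotomy} below.

\paragraph{Our contribution}
We give a simpler proof of this dichotomy, with all of its restrictions on the hard instances.
The hardness proof in~\cite{BM}, the only earlier one known to us, proceeds in stages.
It begins with the breakpoint $2$ and a graph with loops, where a balancing argument finds the optimum of a gadget for each number of entering edges.
An exchange argument and three copies of the graph remove the loops.
A second exchange argument, further copies, and a second approximation-preserving reduction then lead to a general breakpoint $k$, with instances of optimum zero treated separately.

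We replace these stages by two independent steps.
Section~\ref{sec:excess} bounds the $\varphi$-sum from below in terms of the total amount by which the left-degrees exceed $k$, and identifies orders for which the bound is exact.
This is the only place where the hardness proof uses convexity.
Section~\ref{sec:reduction} gives a reduction from vertex cover in which $\varphi$ does not appear.
Its analysis consists of exhibiting one vertex order and, for each edge of the source graph, one subgraph of minimum degree at least $k+1$.
No order is ever rearranged, and no gadget is ever optimized.
The only external result needed for the dichotomy is the hardness of vertex cover on $3$-regular graphs, which is also the starting point of~\cite{BM}.

\paragraph{Related work}
Several ingredients are taken from~\cite{BM}.
Our gadget is the five-vertex graph used there, viewed as the square of a path and attached differently to the rest of the graph.
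The vertex $h$ below corresponds to their anchor, and the use of $k-2$ universal vertices is theirs as well.
The easy half of the dichotomy is proved by their argument, which we include for completeness.
The new ingredients are the global bound of Lemma~\ref{lem:excess}, the representation of the source edges by vertices placed in the middle of the order, and the selection argument of Claim~\ref{cl:orderToCover}.

Hardness was known earlier for particular objectives.
Borradaile et al.~\cite{Borradaile} proved it for the lexicographic minimization of the indegrees of an acyclic orientation, and L\'ecuyer et al.~\cite{Lecuyer} proved it for the sum of squares.
The smallest possible excess, as defined in Section~\ref{sec:excess}, equals the least number of edges whose deletion leaves a $k$-degenerate graph.
Hardness results for that deletion problem are due to Mathieson~\cite{Mathieson} and Demaine et al.~\cite{Demaine}.
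We do not use them, since a general $\varphi$ also requires control of the small left-degrees.
Looking at the last vertex of a subgraph of large minimum degree is a standard device in the study of degeneracy~\cite{LickWhite}.

\paragraph{Notation}
A function $\varphi:\Z_+\to\R$ is \emph{discrete convex} if $\varphi(z-1)-2\varphi(z)+\varphi(z+1)\geq0$ for all $z\geq1$, and $z$ is a \emph{breakpoint} if this quantity is positive.
Thus $\varphi$ is linear on the positive integers exactly when it has no breakpoint $k\geq2$.
The left-degree of $x$ in an order $\sigma$ is $\ld_\sigma(x)$.
We put $\Phi(\sigma)=\sum_{x\in V}\varphi(\ld_\sigma(x))$, $\opt(G)=\min_\sigma\Phi(\sigma)$, and $[t]^+=\max\{t,0\}$.
The left-degrees of any order add up to $|E|$.

\section{The dichotomy for fixed convex objectives}\label{sec:dichotomy}
The goal of this section is the following theorem.

\begin{theorem}[Borsik and Madarasi~\cite{BM}]\label{thm:dichotomy}
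  Fix a discrete convex function $\varphi:\Z_+\to\R$.
  \begin{enumerate}
    \item[(a)] If $\varphi(z)=az+b$ for some $a,b\in\R$ and all $z\geq1$, then Problem~\ref{prob:main} is solvable in $O(|V|+|E|)$ time.
    \item[(b)] Otherwise, let $k\geq2$ be any breakpoint of $\varphi$.
    Then Problem~\ref{prob:main} is NP-hard on connected simple graphs with $\lceil |E|/|V|\rceil=k$.
    It is APX-hard on these graphs if $\varphi$ is also non-negative.
  \end{enumerate}
\end{theorem}

We settle part~(a) first.
Part~(b) will follow in Section~\ref{sec:hardness} by combining Lemma~\ref{lem:excess} with Theorem~\ref{thm:reduction}.

\subsection{Objectives that are linear on the positive integers}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(a)]
  If $\sigma$ has $N$ vertices of left-degree $0$, then $\Phi(\sigma)=a|E|+b|V|+(\varphi(0)-b)N$.
  As $\varphi(0)\geq2\varphi(1)-\varphi(2)=b$, it suffices to minimize $N$.
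  The earliest vertex of each component has left-degree $0$.
  In the order in which a breadth-first search of the components discovers the vertices, no other vertex does.
  This order is therefore optimal, and it is found in linear time.
\end{proof}

\subsection{A lower bound in terms of the excess}\label{sec:excess}
Fix an integer $k\geq2$.
The \emph{excess} of an order $\sigma$ is
\[
  \ex(\sigma)=\sum_{x\in V}\bigl[\ld_\sigma(x)-k\bigr]^+.
\]
Call $\sigma$ \emph{tight} if its first $k-1$ left-degrees are $0,1,\dots,k-2$ and all the others lie in $\{k-1,k,k+1\}$.

\begin{lemma}\label{lem:excess}
  Let $\varphi$ be discrete convex with $c=\varphi(k-1)-2\varphi(k)+\varphi(k+1)>0$.
  For every simple graph on at least $k-1$ vertices, there is a number $A$ such that all vertex orders $\sigma$ satisfy
  \[
    \Phi(\sigma)\geq A+c\cdot\ex(\sigma),
  \]
  with equality whenever $\sigma$ is tight.
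\end{lemma}
\begin{proof}
  Subtracting $\alpha z+\beta$ from $\varphi(z)$ preserves convexity and $c$, and it changes every $\Phi(\sigma)$ by the same amount $\alpha|E|+\beta|V|$.
  We may thus assume that $\varphi(k-1)=\varphi(k)=0$, so that $\varphi(k+1)=c$.
  By convexity, $\varphi$ is non-increasing on $\{0,\dots,k\}$, and $\varphi(z)\geq c[z-k]^+$ for all $z$, with equality for $z\in\{k-1,k,k+1\}$.

  For $i\leq k-1$, the $i^{\text{th}}$ vertex has left-degree at most $i-1$, so it contributes at least $\varphi(i-1)$ to $\Phi(\sigma)$ and nothing to $\ex(\sigma)$.
  Every later vertex $x$ contributes at least $c[\ld_\sigma(x)-k]^+$ to $\Phi(\sigma)$.
  The inequality follows with $A=\varphi(0)+\dots+\varphi(k-2)$, and each of these estimates is exact for a tight order.
\end{proof}

\subsection{A reduction from vertex cover}\label{sec:reduction}
It remains to construct graphs in which the excess is hard to minimize and the minimum is attained by a tight order.

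\begin{theorem}\label{thm:reduction}
  Let $k\geq2$, and let $H=(U,F)$ be a $3$-regular simple graph on $n\geq k^2$ vertices.
  One can construct in polynomial time a connected simple graph $G=(V,E)$ with $|V|\leq7n$ and $\lceil|E|/|V|\rceil=k$ that has the following properties.
  \begin{enumerate}
    \item[(i)] For each vertex cover $C$ of $H$, the graph $G$ has a tight order of excess $|C|$.
    \item[(ii)] From each order $\sigma$ of $G$, a vertex cover of $H$ of size at most $\ex(\sigma)$ can be computed in polynomial time.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The vertex set of $G$ consists of a set $S$ of $k-1$ vertices, the elements of $F$, and a \emph{gadget} of five vertices $u_1,\dots,u_5$ for each $u\in U$.
  Choose $h\in S$ and put $S_0=S\setminus\{h\}$.
  The edges are as follows; see Figure~\ref{fig:gadget}.
  \begin{itemize}
    \item Within a gadget, $u_i$ and $u_j$ are adjacent when $|i-j|\in\{1,2\}$.
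    \item Of the three elements of $F$ incident with $u$ in $H$, one is joined to $u_4$ and the other two to $u_5$.
    \item The vertex $h$ is joined to every $u_1$ and to every element of $F$.
    \item The $k-2$ vertices of $S_0$ are joined to all other vertices of $G$.
  \end{itemize}
  This graph is simple and connected, and $|V|=k-1+\frac{3n}{2}+5n$ lies in the interval $(6n,7n]$.

  \begin{figure}[ht]
    \centering
    \begin{tikzpicture}[vx/.style={circle,draw,minimum size=20pt,inner sep=0pt},
                        sh/.style={vx,fill=black!20}]
      \node[sh] (u1) at (0,0) {$u_1$};
      \node[vx] (u2) at (1,1.4) {$u_2$};
      \node[vx] (u3) at (2,0) {$u_3$};
      \node[vx] (u4) at (3,1.4) {$u_4$};
      \node[vx] (u5) at (4,0) {$u_5$};
      \node[sh] (e) at (6,1.4) {$e$};
      \node[sh] (f) at (6,0.45) {$f$};
      \node[sh] (g) at (6,-0.5) {$g$};
      \draw (u1)--(u2)--(u3)--(u4)--(u5);
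      \draw (u1)--(u3)--(u5) (u2)--(u4);
      \draw (u4)--(e) (u5)--(f) (u5)--(g);
      \draw[dashed] (e)--(7.4,1.4) (f)--(7.4,0.45) (g)--(7.4,-0.5);
    \end{tikzpicture}
    \caption{The gadget of a vertex $u$ whose edges in $H$ are $e,f,g$.
      The dashed edges lead to the gadgets of the neighbors of $u$.
      Shaded vertices are adjacent to all of $S$, and the others to all of $S$ except $h$.}\label{fig:gadget}
  \end{figure}

  \begin{claim}\label{cl:coverToOrder}
    Property~(i) holds.
  \end{claim}
  \begin{subproof}
    List $S$ first, then the gadget of each $u\notin C$ forward as $u_1,\dots,u_5$, then $F$, and finally the gadget of each $u\in C$ backward as $u_5,\dots,u_1$.
    The clique $S$ receives the left-degrees $0,\dots,k-2$.
    Every other vertex has $k-2$ earlier neighbors in $S_0$, and we count its remaining earlier neighbors.
    For $e\in F$, these are $h$ and at most one gadget vertex, because $e$ has an endpoint in $C$.
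    So $e$ has left-degree $k-1$ or $k$.
    For the gadgets, they are listed below.
    \[
      \begin{array}{l|ccccc}
        u\notin C & u_1 & u_2 & u_3 & u_4 & u_5\\ \hline
        \text{earlier neighbors outside }S_0 & h & u_1 & u_1,u_2 & u_2,u_3 & u_3,u_4\\
        \text{left-degree} & k-1 & k-1 & k & k & k\\
        \multicolumn{6}{c}{}\\
        u\in C & u_5 & u_4 & u_3 & u_2 & u_1\\ \hline
        \text{earlier neighbors outside }S_0 & \text{two in }F & u_5,\text{ one in }F & u_5,u_4 & u_4,u_3 & u_3,u_2,h\\
        \text{left-degree} & k & k & k & k & k+1
      \end{array}
    \]
    Hence the order is tight and its excess is $|C|$.
  \end{subproof}

  \begin{claim}\label{cl:orderToCover}
    Property~(ii) holds.
  \end{claim}
  \begin{subproof}
    Let each vertex $x$ select $[\ld_\sigma(x)-k]^+$ of its earlier neighbors outside $S$, which is possible since $|S|<k$.
    Let $T$ be the set of all selected vertices.
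    Then $|T|\leq\ex(\sigma)$, the sets $T$ and $S$ are disjoint, and
    \begin{equation}\label{eq:selection}
      \text{every vertex has at most $k$ earlier neighbors outside $T$.}
    \end{equation}
    Replace each gadget vertex $u_i\in T$ by $u$, and each $e\in T\cap F$ by one of its endpoints in $H$.
    This gives a set $C\subseteq U$ with $|C|\leq\ex(\sigma)$.

    To see that $C$ covers an edge $e=uv$ of $H$, let $u_i$ and $v_j$ be the gadget vertices adjacent to $e$, where $i,j\in\{4,5\}$, and put
    \[
      K=S\cup\{u_1,\dots,u_i\}\cup\{e\}\cup\{v_1,\dots,v_j\}.
    \]
    Every vertex of $K\setminus S_0$ has at least three neighbors in $K\setminus S_0$.
    Indeed, $h$ is adjacent to $u_1,v_1,e$, and $e$ is adjacent to $u_i,v_j,h$.
    The vertices $u_1,\dots,u_i$ induce a graph with degrees $2,3,3,2$ or $2,3,4,3,2$, and its two ends $u_1$ and $u_i$ are also adjacent to $h$ and $e$, respectively.
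    The same holds for $v_1,\dots,v_j$.
    Each universal vertex added to a graph raises its minimum degree by one, so $G[K]$ has minimum degree at least $3+|S_0|=k+1$.

    The last vertex of $K$ in $\sigma$ therefore has more than $k$ earlier neighbors in $K$, and by~\eqref{eq:selection} one of them is in $T$.
    This neighbor is not in $S$, so it is $e$ or belongs to the gadget of $u$ or $v$.
    Hence $u\in C$ or $v\in C$.
  \end{subproof}

  Finally, we count the edges using the order of Claim~\ref{cl:coverToOrder} for $C=U$.
  In this order, $\ld_\sigma(x)-(k-1)$ sums to $-\binom k2$ over $S$, to $0$ over $F$, and to $6$ over each gadget.
  Thus $|E|-(k-1)|V|=6n-\binom k2$.
  This number lies strictly between $0$ and $|V|$, so $\lceil|E|/|V|\rceil=k$.
\end{proof}

\subsection{NP-hardness and APX-hardness}\label{sec:hardness}
We use the theorem of Alimonti and Kann~\cite{AK} that finding a minimum vertex cover of a $3$-regular simple graph is APX-hard, and in particular NP-hard.

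\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(b)]
  Let $H$ be a $3$-regular simple graph on $n$ vertices, and let $\tau$ be the size of a minimum vertex cover of $H$.
  Since $k$ is fixed, instances with $n<k^2$ can be solved by enumeration, so assume that $n\geq k^2$.
  Take the graph $G$ from Theorem~\ref{thm:reduction}, and let $C_\sigma$ be the cover that~(ii) extracts from an order $\sigma$.
  By Lemma~\ref{lem:excess},
  \[
    \Phi(\sigma)\geq A+c|C_\sigma|\geq A+c\tau
  \]
  for every $\sigma$, and the tight order that~(i) provides for a minimum cover has value exactly $A+c\tau$.
  Therefore
  \begin{equation}\label{eq:error}
    \opt(G)=A+c\tau
    \qquad\text{and}\qquad
    |C_\sigma|-\tau\leq\frac{\Phi(\sigma)-\opt(G)}{c}.
  \end{equation}
  In particular, an optimal order yields a minimum vertex cover, which proves NP-hardness.

  Now let $\varphi$ be non-negative, and put $M=\max\{\varphi(0),\dots,\varphi(k+1)\}$.
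  A tight order has value at most $M|V|\leq7Mn$.
  Each vertex of $H$ covers only three of its $3n/2$ edges, so $n\leq2\tau$, and hence $\opt(G)\leq14M\tau$.
  Together with~\eqref{eq:error}, this makes the construction an L-reduction.
  Explicitly, if $\Phi(\sigma)\leq(1+\varepsilon)\opt(G)$, then
  \[
    |C_\sigma|\leq\Bigl(1+\frac{14M}{c}\,\varepsilon\Bigr)\tau.
  \]
  As $M$ and $c$ depend only on $\varphi$ and $k$, APX-hardness follows.
\end{proof}

Neither the graph $G$ nor the cover $C_\sigma$ depends on $\varphi$, and $G$ has $O(n)$ vertices.
Two further results of~\cite[Theorems~3.10 and~3.21]{BM} are therefore immediate.

\begin{corollary}\label{cor:further}
  Fix $k\geq2$, and restrict the input to connected simple graphs with $\lceil|E|/|V|\rceil=k$.
  \begin{enumerate}
    \item[(a)] Assign to each graph $G$ any discrete convex function $\varphi_G$ having $k$ as a breakpoint.
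    Finding an order of minimum $\varphi_G$-sum is NP-hard.
    \item[(b)] If $\varphi$ is a fixed discrete convex function having $k$ as a breakpoint, then a $2^{o(|V|)}$-time algorithm for Problem~\ref{prob:main} would refute the Exponential Time Hypothesis.
  \end{enumerate}
\end{corollary}
\begin{proof}
  For~(a), construct $G$ and apply~\eqref{eq:error} to $\varphi_G$.
  For~(b), such an algorithm would find a minimum vertex cover, and hence a maximum independent set, of an $n$-vertex $3$-regular graph in $2^{o(n)}$ time.
  Under the Exponential Time Hypothesis this is impossible~\cite{Amiri}.
\end{proof}

\section{Concluding remarks}
Representing the edges of $H$ by vertices serves two purposes.
It lets all three edges at a gadget be placed on the same side of it, so each gadget is simply listed forward or backward.
It also gives $h$ a third neighbor in $K\setminus S_0$, so the set $S$ need not be moved to the front of an order before a cover is extracted.

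The reduction also shows that the same instances are hard for many objectives at once.
For given $H$ and $k$, the tight order obtained from a minimum vertex cover is simultaneously optimal for all discrete convex functions having $k$ as a breakpoint.
For example, when $k=2$ and $\varphi(z)=z^2$, equation~\eqref{eq:error} reads $\opt(G)=\frac{49n}{2}+2\tau$.

\end{document}
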